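# Rogue waves and modulational instability in the derivative NLS equation and in general integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue waves of integrable equations are expected to occur only on modulationally unstable backgrounds. The evidence for this rule comes from explicit solutions of particular equations. We prove it for arbitrary solutions of $N\times N$ Lax pairs, on quasi-periodic backgrounds with simple branch points. If all characteristic speeds of the background are real, then a solution that approaches it at the rate $r^{-4/3}$ in the space-time plane coincides with it up to a gauge. On any such background, stable or not, a solution that approaches it at the Peregrine rate $r^{-2}$ is a Darboux transform, with poles only at branch points of non-real speed. We prove the converse for focusing systems and for the derivative nonlinear Schrödinger (DNLS) equation in every genus. A nondegenerate periodic standing wave of the DNLS equation carries a rogue wave if and only if it has a complex quadruplet of eigenvalues.

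## 1. Introduction

Integrable models such as the focusing NLS equation and the DNLS equation
$$i\psi_t+\psi_{xx}+i(|\psi|^2\psi)_x=0\tag{1.1}$$
have solutions that rise from a wave background and return to it in every direction of the space-time plane. These are the standard models of rogue waves in fluids, plasmas and optics.

Baronio et al. [1, 2] observed that rational rogue waves on a plane wave exist exactly when it is unstable to arbitrarily long perturbations. This property is called *modulational*, or baseband, instability. The same relation was found for periodic waves of the NLS equation [3] and of the sine–Gordon equation [4].

Chen and Pelinovsky [5] applied Darboux transformations to the periodic standing waves of (1.1) classified in [6]. Complex quadruplets of eigenvalues gave rogue waves, and imaginary eigenvalues gave algebraic solitons. They pointed out that the relation had not been proved for a general integrable system.

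Ling and Sun [7] later established the correspondence for Darboux solutions on elliptic waves of the NLS, mKdV and sine–Gordon equations. Further solutions on elliptic backgrounds were constructed in [8, 9], and the stability spectrum of elliptic DNLS waves was determined in [10]. The rogue waves in these works are explicit families on backgrounds of genus at most one. The failure of an explicit formula to localize does not exclude other rogue waves.

*Our purpose* is to prove the relation without assuming a formula for the solution, a particular equation, or a bound on the genus. *The main results* are the following.

- For a general $N\times N$ Lax pair, rogue waves exist only on modulationally unstable backgrounds. Every rogue wave with the Peregrine decay rate is a Darboux transform of its background, and no rogue wave decays faster (Theorems 1 and 2).
- Conversely, every unstable branch point generates a rogue wave, both for focusing systems and for the DNLS equation in every genus (Theorems 3 and 4).
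- A periodic standing wave of (1.1) with simple eigenvalues carries a rogue wave if and only if it has a complex quadruplet. Two quadruplets give two rogue waves, as stated in [5], only outside a nonempty exceptional set (Theorem 5).

The proof of Theorem 1 uses the integral equations of Beals and Coifman [11] and the exterior products of solutions familiar from [12]. Bilman and Miller [13] showed that the Peregrine breather has the scattering matrix of its background and differs from it by singularities at the branch points. We derive this structure from space-time decay alone. The key new step is an estimate along the characteristic line, which removes the singularity at every branch point with a real speed.

Section 2 describes the backgrounds. Section 3 shows that rogue waves are Darboux transforms, and Section 4 constructs them. Section 5 lists the remaining questions. The proofs are in the appendices.

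## 2. Periodic and quasi-periodic backgrounds

### 2.1. Lax pairs and Floquet solutions

Write $X=(x,t)$ and $r=|X|$. We consider $N\times N$ Lax equations
$$\phi_x=U\phi,\qquad \phi_t=V\phi,\qquad U=izJ+Q(X).\tag{2.1}$$
Here $J$ is constant, and $V(X,z)$ is rational in $z$ with poles in a fixed finite set $\Pi\cup\{\infty\}$. A *solution* is a pair $(U,V)$, smooth on $\mathbb R^2$, with $U_t-V_x+[U,V]=0$. No symmetry is assumed. This form includes the AKNS hierarchy, the multi-component NLS and $N$-wave systems, and the sine–Gordon equation in light-cone coordinates.

A *background* is a smooth family $U_0=izJ+Q_0(y)$, $V_0(y,z)$ with $y\in\mathbb T\times\mathbb B$, together with frequency vectors $\omega_1,\omega_2\in\mathbb R^d$. Here $\mathbb T=\mathbb R^d/\Lambda$ is a torus of phases, and $\mathbb B$ is a closed ball of parameters, possibly a point. The *trajectories* are the maps $X\mapsto y_0+x\omega_1+t\omega_2$.

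**Assumption (F).** Near each point of the Riemann sphere there is an invertible matrix $F(y,z)$, smooth in $y$ and holomorphic in $z$, such that
$$\nabla_{\omega_1}F=U_0F-FM_1,\qquad \nabla_{\omega_2}F=V_0F-FM_2 .\tag{2.2}$$
The matrices $M_k(z)$ do not depend on $y$ and are holomorphic off $\Pi\cup\{\infty\}$. They are diagonal, except near finitely many *branch points* $E\in\mathbb C\setminus\Pi$, where
$$M_k=\big(a_k(z)I+h_k(z)\mathcal N\big)\oplus(\text{diagonal}),\qquad \mathcal N=\begin{pmatrix}0&1\\ z-E&0\end{pmatrix}.\tag{2.3}$$

Thus $Fe^{xM_1+tM_2}$ is a fundamental matrix along each trajectory. This is the usual form of the Baker–Akhiezer function when the branch points are simple. For plane waves, (F) is a condition on constant matrices. We verify it for the DNLS equation in Proposition 1.

### 2.2. Modulational instability and rogue waves

**Definition 1.** A branch point $E$ is *unstable* if $h_1(E)$ and $h_2(E)$ are linearly independent over $\mathbb R$. Equivalently, the speed $v=-h_2(E)/h_1(E)$ is finite and non-real. The background is *modulationally unstable* if it has an unstable branch point.

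This is the familiar notion. With $s^2=z-E$, two Floquet exponents differ by $2s(h_1x+h_2t)$. The corresponding squared eigenfunctions are perturbations with small wave number $k=-2ish_1$ and growth rate $|k\operatorname{Im}v|+O(|k|^3)$. The numbers $v$ are the characteristic speeds of the Whitham equations; see [14], and [15] for a multi-component case.

**Definition 2.** A solution *approaches the background at the rate* $\nu>1$ if there is a $C^1$ map $\theta:\mathbb R^2\to\mathbb R^d\times\mathbb B$ such that, with $y(X)=x\omega_1+t\omega_2+\theta(X)$,
$$|\nabla\theta|+|Q(X)-Q_0(y(X))|+|V(X,z)-V_0(y(X),z)|=O(r^{-\nu})\tag{2.4}$$
locally uniformly in $z\in\mathbb C\setminus\Pi$.

Since $\nu>1$, the map $\theta$ has a limit as $r\to\infty$. This limit defines a trajectory $y_\infty(X)$ and a solution $(U_\infty,V_\infty)$. We call $(U,V)$ a *rogue wave of rate* $\nu$ unless it is obtained from $(U_\infty,V_\infty)$ by a $z$-independent gauge transformation $G(X)$ that tends to $I$ at infinity.

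Such a $G$ commutes with $J$. If $J$ is diagonal and the blocks of $Q,Q_0$ commuting with $J$ vanish, as for the NLS systems, then $G_x=0$ and so $G=I$.

The slow phase $\theta$ is essential. The Peregrine breather differs from a plane wave by $O(r^{-1})$, but it satisfies (2.4) with $\nu=2$. Some rate must be prescribed, because dispersive radiation disappears even on stable backgrounds.

### 2.3. Backgrounds of the DNLS equation

With $z=\lambda^2$, the Lax pair [16] of (1.1) is
$$\mathcal U=\begin{pmatrix}-iz&\lambda\psi\\-\lambda\bar\psi&iz\end{pmatrix},\qquad \mathcal V=(2z-|\psi|^2)\,\mathcal U+i\lambda\begin{pmatrix}0&\psi_x\\ \bar\psi_x&0\end{pmatrix}.\tag{2.5}$$
The gauge transformation $\Gamma$ used in [17] brings it to the form (2.1), with $J=-\sigma_3$ and
$$\Gamma=\begin{pmatrix}1&0\\-\bar\psi&2i\lambda\end{pmatrix},\qquad Q=\begin{pmatrix}-\frac i2|\psi|^2&-\frac i2\psi\\ -\bar\psi_x+\frac i2|\psi|^2\bar\psi&\frac i2|\psi|^2\end{pmatrix}.\tag{2.6}$$
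The new $V$ is polynomial in $z$, in $\psi,\psi_x,\psi_{xx}$ and in their conjugates.

Fix $n\ge2$, a real number $b$, and a real polynomial $P(z)=z^{2n}-2cz^{2n-1}+\dots$ with simple roots. Let $\mathcal M$ be the set of matrices
$$W=\begin{pmatrix}-iA(z)&\lambda B(z)\\-\lambda\bar B(z)&iA(z)\end{pmatrix},\qquad \det W=A^2+zB\bar B=P,\qquad A(0)=b.\tag{2.7}$$
Here $A$ is real and monic of degree $n$, $B=B_0z^{n-1}+\dots$, and $\bar B$ has the conjugate coefficients. We assume that $\mathcal M$ is nonempty.

For $n=2$, the matrix $W$ is the numerator of the Lax matrix of [5, 6], and $\mathcal M$ describes the periodic standing waves. A pair of non-real roots of $P$ is a complex quadruplet in $\lambda$. Negative roots are pairs of imaginary eigenvalues.

Let $dp=P_1dz/\sqrt P$ and $dq=P_2dz/\sqrt P$ be the unique differentials that have real periods and poles only at infinity, where $p=\pm z+O(1)$ and $q=\pm2z^2+O(1)$. By uniqueness, the polynomials $P_1=z^n-cz^{n-1}+\dots$ and $P_2=4z^{n+1}+\dots$ are real.

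**Proposition 1.** *Each component of $\mathcal M$ is an $n$-dimensional torus. On it, the equations $W_x=[\mathcal U,W]$ and $W_t=[\mathcal V,W]$ with $\psi=B_0$ are linear flows. It is a background satisfying (F), whose branch points are the roots of $P$. A root $E$ is unstable if and only if*
$$\operatorname{Im}\big(P_2(E)\overline{P_1(E)}\big)\ne0.\tag{2.8}$$

The proof is in Appendix A. For the DNLS equation we use the condition
$$|\nabla\theta|+\sum_{k=0}^2\big|\partial_x^k\psi(X)-(\nabla_{\omega_1}^kB_0)(y(X))\big|=O(r^{-\nu}),\tag{2.9}$$
which implies (2.4). A rogue wave on $\mathcal M$ is a smooth solution that satisfies (2.9) and differs from $\psi_\infty=B_0(y_\infty(X))$.

## 3. Darboux transformations

### 3.1. General integrable systems

**Theorem 1.** *Assume (F), and let a solution approach the background at a rate $\nu\ge4/3$. For each $z\in\mathbb C\setminus\Pi$ that is not a branch point, there is a unique matrix $Y(X,z)$ such that*
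$$Y_x=UY-YU_\infty,\qquad Y_t=VY-YV_\infty,\qquad Y\to I\ \text{ as } r\to\infty.\tag{3.1}$$
*It extends holomorphically in $z$ to the Riemann sphere with the unstable branch points removed. At those points it has at most poles if $\nu=2$, and no singularities if $\nu>2$. Consequently:*

*(a) Rogue waves of rate $\nu\ge4/3$ exist only on modulationally unstable backgrounds.*

*(b) Every rogue wave of rate $2$ is obtained from its background by a Darboux matrix that is rational in $z$ and has poles only at unstable branch points.*

*(c) There are no rogue waves of rate $\nu>2$.*

The proof is in Appendix B. Statements (a) and (c) follow from the first part of the theorem, because a function holomorphic on the whole sphere does not depend on $z$.

### 3.2. The DNLS equation

Let $E=\lambda_1^2$ be non-real, and let $\phi=(\phi_1,\phi_2)^T\neq0$ solve the Lax equations for (2.5) at $\lambda_1$. Put
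$$\Delta=\lambda_1|\phi_1|^2+\bar\lambda_1|\phi_2|^2,\qquad d_1=-\bar\Delta/\Delta,\qquad d_2=(E-\bar E)\phi_1\bar\phi_2/\Delta .$$
The two-fold transformation of [5, Appendix B] has the following matrix and new solution:
$$\mathcal D=\begin{pmatrix}d_1z+|E|&\lambda d_2\\-\lambda\bar d_2&\bar d_1z+|E|\end{pmatrix},\qquad \hat\psi=d_1^2\psi+2id_1d_2.\tag{3.2}$$
It is nonsingular because $\operatorname{Re}\Delta\ne0$. Moreover, $\det\mathcal D=(z-E)(z-\bar E)$, and $\phi$ spans the kernel of $\mathcal D(\lambda_1)$. The matrices $\mathcal U,\mathcal V,W,\mathcal D$ all have the symmetries
$$Z(-\lambda)=\sigma_3Z(\lambda)\sigma_3,\qquad \overline{Z(\bar\lambda)}=\sigma_2Z(\lambda)\sigma_2.\tag{3.3}$$

**Theorem 2.** *Let a smooth solution $\psi$ of (1.1) satisfy (2.9) with $\nu\ge4/3$. If $P$ has no unstable root, or if $\nu>2$, then $\psi=\psi_\infty$. If $\nu=2$, then $\psi$ is obtained from a trajectory on $\mathcal M$ by finitely many transformations (3.2), all at unstable roots of $P$.*

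The proof is in Appendix C.

## 4. Rogue wave solutions

At a branch point $E$, the Lax equations along a trajectory $y_0(X)$ have a *second solution* proportional to
$$F(y_0(X),E)\,(\chi,1,0,\dots,0)^T,\qquad \chi=h_1(E)x+h_2(E)t+\chi_0,\quad \chi_0\in\mathbb C.\tag{4.1}$$
Let $\ell(y,z,s)$ be the line spanned by $F(y,z)(1,s,0,\dots,0)^T$. The second solution spans $\ell(y_0(X),E,s)$ with $s=1/\chi$. For constant $s$, the Floquet solution at $z=E+s^2$ spans $\ell(y_0(X),E+s^2,s)$.

If $E$ is unstable, then $s=O(r^{-1})$ and all derivatives of $s$ are $O(r^{-2})$. The two lines therefore differ by $O(r^{-2})$. This gives the rate $\nu=2$ in the next two theorems, which are proved in Appendix D.

### 4.1. Focusing systems

We call a background *focusing* if $\Pi=\bar\Pi$, $U_0(y,\bar z)^\dagger=-U_0(y,z)$ and $V_0(y,\bar z)^\dagger=-V_0(y,z)$. For a solution $\phi$ at a non-real point $z_1$, the standard dressing factor [18] is
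$$\mathcal D=I-\frac{z_1-\bar z_1}{z-\bar z_1}\,\frac{\phi\phi^\dagger}{|\phi|^2}.\tag{4.2}$$

**Theorem 3.** *Let $E$ be an unstable branch point of a focusing background satisfying (F). Then $E$ is non-real, and (4.2) with the second solution (4.1) gives a smooth rogue wave of rate $2$. Its background is obtained by (4.2) from the Floquet solutions near $E$. This background satisfies (F) and has the same Floquet exponents as the original one.*

By Theorems 1 and 3, a focusing system has a rogue wave on a background with given Floquet exponents if and only if these exponents are modulationally unstable.

### 4.2. The DNLS equation in arbitrary genus

**Theorem 4.** *Let $E=\lambda_1^2$ be an unstable root of $P$. Applied to any trajectory on $\mathcal M$ with a second solution at $E$, the transformation (3.2) gives a rogue wave of rate $2$ on $\mathcal M$. Every trajectory is the limit $\psi_\infty$ of such a rogue wave. These rogue waves satisfy*
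$$\sup_{\mathbb R^2}|\hat\psi|\le\max_{\mathcal M}|B_0|+4|\operatorname{Im}\lambda_1|,\tag{4.3}$$
*and equality is attained by one of them.*

Together with Theorem 2, this shows that a trajectory on $\mathcal M$ carries a rogue wave of rate $\nu\ge4/3$ if and only if (2.8) holds at some root.

For $n=2$, in the notation of [5], we have $\max|B_0|=\sqrt{2u_1}$ and $|\operatorname{Im}\lambda_{1,2}|=(\sqrt{u_1}\pm\sqrt{u_2})/(2\sqrt2)$. Hence the values $\frac12|\hat\psi|^2=(2\sqrt{u_1}\pm\sqrt{u_2})^2$ computed there at the origin are global maxima.

### 4.3. Unstable roots and periodic standing waves

**Theorem 5.**

*(a) Real roots of $P$ are stable.*

*(b) For any $n$, if $P$ has exactly one pair of non-real roots, then this pair is unstable.*

*(c) If $n=2$ and $P$ has two pairs of non-real roots, then at least one pair is unstable. Both are unstable outside a proper real-analytic subset of the space of roots. This subset is nonempty. On it, the transformation (3.2) with a second solution at the stable pair is not a rogue wave on $\mathcal M$ of any rate $\nu\ge4/3$.*

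The proof is in Appendix E. Thus a periodic standing wave with simple roots carries a rogue wave of rate $\nu\ge4/3$ if and only if it has a complex quadruplet.

The localization argument in [5] requires the lines $\operatorname{Re}\chi=0$ and $\operatorname{Im}\chi=0$ to have different slopes. Part (c) shows that this can fail for one quadruplet, but never for both. The analogous degeneration for the NLS equation was found in [3].

## 5. Conclusion

We have shown that modulational instability is necessary for rogue waves in every integrable system of the form (2.1), on every background satisfying (F). At the Peregrine rate, Darboux transformations produce all rogue waves. Instability is also sufficient for focusing systems and for the DNLS equation.

Several questions remain. We do not know whether the exponent $4/3$ is optimal, and we have not treated multiple branch points. For symmetries other than those of Section 4, the Darboux transform may be singular, and we do not claim the converse. Finally, for $n\ge3$ and two or more quadruplets, criterion (2.8) decides whether rogue waves exist, but we do not know whether it always holds at some root.

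## Appendix A. Proof of Proposition 1

*The torus.* Put $K_0=i\sigma_3$ and $K_j=(z^{j-n}W)_{>0}$ for $1\le j\le n$, keeping the positive powers of $\lambda$. By the standard construction for loop algebras [19], the flows $W_{y_j}=[K_j,W]$ commute and the $K_j$ satisfy the zero-curvature equations. These flows preserve $\mathcal M$.

Write $A=z^n+A_1z^{n-1}+\dots$ and $B=\psi z^{n-1}+B_1z^{n-2}+\dots$. Equation (2.7) and the first flow give $A_1=-c-\frac12|\psi|^2$ and $B_1=\frac i2\psi_x+A_1\psi$. Hence $\mathcal U=K_1$ and $\mathcal V=2K_2+2cK_1$. For $n=2$ we have $K_2=W+bK_0$.

The set $\mathcal M$ is compact, since $A^2+z|B|^2=P$ for $z>0$. It lies in an affine space of dimension $3n-1$, and
$$\delta\det W=z\,(2A\,\delta A_*+\bar B\,\delta B+B\,\delta\bar B),\qquad \delta A=z\,\delta A_* .$$
The polynomials $A,B,\bar B$ have no common root, because $P$ has simple roots. Reduction modulo $A$ then shows that the bracket ranges over all real polynomials of degree at most $2n-2$. So $\mathcal M$ is a manifold of dimension $n$.

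Suppose that $K=\sum_{j<n}c_jK_j$ commutes with $W$. After conjugation by $\operatorname{diag}(1,\lambda)$, both matrices are traceless polynomials in $z$, and $W$ never vanishes. Hence $K=f(z)W$ with a polynomial $f$. Comparing the degrees of the $(1,1)$ entries gives $f=0$, so all $c_j$ vanish. The flows $y_0,\dots,y_{n-1}$ are therefore independent at every point, and each component of $\mathcal M$ is a torus $\mathbb R^n/\Lambda$.

*Finite $z$.* Let $\tilde W,\tilde K_j$ denote the matrices in the gauge $\Gamma$. They are polynomial in $z$. Let $\Phi(y,z)$ solve $\Phi_{y_j}=\tilde K_j\Phi$ for $j<n$, with $\Phi(0,z)=I$.

The monodromy matrices $\Phi(l,z)$, $l\in\Lambda$, commute with the nonzero traceless matrix $\tilde W(0,z)$. They thus lie in the span of $I$ and $\tilde W(0,z)$. Locally in $z$, choose holomorphic logarithms in this span for a basis of $\Lambda$, and extend them to a linear function $M(y,z)$ of $y$. Then $F=\Phi e^{-M}$ is periodic and $F^{-1}\tilde WF=\tilde W(0,z)$. Equations (2.2) hold with $M_k=M(\omega_k,z)$, where $2\tilde W(0,z)$ is added to $M_2$ if $n=2$.

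The matrix $\tilde W(0,z)$ is holomorphically diagonalizable where $P\neq0$. Near a simple root it is holomorphically conjugate to a nonzero multiple of $\mathcal N$. This gives (F) for finite $z$.

*The point $z=\infty$.* Direct calculation gives $z^{-n}\tilde W=-i\sigma_3+O(z^{-1})$, $\tilde K_0=O(1)$, and $\tilde K_j=z^{j-n}\tilde W+O(1)$ for $j\ge1$. Hence $\tilde W$ is diagonalized by a matrix $F_0(y,z)=I+O(z^{-1})$ that is holomorphic at infinity.

In this frame, $\sum\tilde K_jdy_j$ becomes a closed diagonal one-form on the torus whose polar part at infinity does not depend on $y$. It equals its mean plus $dg$, where $g$ is periodic and holomorphic at infinity. Then $F=F_0e^g$ satisfies (2.2), with
$$M_1=-i\sigma_3\big(z+O(1)\big),\qquad M_2=-i\sigma_3\big(2z^2+O(1)\big).$$

*The speeds.* Let $-ip$ and $-iq$ be the eigenvalues of $M_1$ and $M_2$ on an eigenline of $\tilde W$. They are locally holomorphic on the curve of $\sqrt P$. A different choice of logarithms changes them by real constants, so $dp$ and $dq$ are the differentials of Section 2.3.

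The monodromy has determinant one. Therefore $\operatorname{Im}p$ and $\operatorname{Im}q$ are odd under the exchange of sheets, and they vanish at the roots of $P$. Differentiating the eigenvalues $a_k\pm h_ks$ at $s=0$ shows that $(h_1,h_2)(E)$ is a nonzero multiple of $(P_1,P_2)(E)$. This proves (2.8). ∎

## Appendix B. Proof of Theorem 1

Write a matrix solution of (2.1) as $F(y(X),z)\,T\,e^{xM_1+tM_2}$. Then
$$T_x=[M_1,T]+R_1T,\qquad T_t=[M_2,T]+R_2T,\tag{B.1}$$
where
$$R_1=F^{-1}\big((U-U_0)F-\theta_x\cdot\nabla_yF\big),\qquad R_2=F^{-1}\big((V-V_0)F-\theta_t\cdot\nabla_yF\big).$$
By (2.4), $|R_k|\le C(1+r)^{-\nu}$ locally uniformly in $z\in\mathbb C\setminus\Pi$. Since $U-U_0$ does not depend on $z$, the bound on $R_1$ is also uniform near $\Pi\cup\{\infty\}$.

The matrix $Y=F(y(X),z)\,T\,F(y_\infty(X),z)^{-1}$ solves the differential equations in (3.1). It tends to $I$ if and only if $T$ does.

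**Step 1: existence.** Fix $z\in\mathbb C\setminus\Pi$ that is not a branch point, and take $M_1=\operatorname{diag}(m_j)$. A solution of the first equation in (B.1) is bounded and tends to $I$ as $x\to-\infty$ if and only if it is a bounded solution of
$$T_{ij}(x)=\delta_{ij}+\int_{x_{ij}}^xe^{(m_i-m_j)(x-x')}(R_1T)_{ij}\,dx'.\tag{B.2}$$
Here $x_{ij}=-\infty$ if $\operatorname{Re}(m_i-m_j)\le0$, and $x_{ij}=+\infty$ otherwise.

We have $\|R_1(\cdot,t)\|_{L^1}\le C|t|^{1-\nu}$. So there is a $t_0$ such that (B.2) is a contraction for $|t|\ge t_0$, and its solution satisfies
$$\sup_x|T(x,t)-I|\le C|t|^{1-\nu},\qquad|t|\ge t_0.\tag{B.3}$$

Take this solution at $t=t_0$ and extend it to a solution of (B.1) on $\mathbb R^2$, using compatibility. On bounded time intervals, $R_2\to0$ uniformly as $|x|\to\infty$. Therefore
$$T(x,t)=e^{(t-t_0)M_2}T(x,t_0)e^{-(t-t_0)M_2}+o(1),\qquad|x|\to\infty .$$
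It follows that $T(\cdot,t)$ solves (B.2) for every $t$, so (B.3) holds for both signs of $t$.

As $x\to+\infty$, equation (B.2) and the last formula give
$$T=I+e^{xM_1+tM_2}Le^{-xM_1-tM_2}+o(1).$$
Here $L$ is constant, and $L_{ij}=0$ unless $\operatorname{Re}(m_i-m_j)=0$. By (B.3), each $|L_{ij}|$ multiplied by a real exponential in $t$ tends to zero both as $t\to+\infty$ and as $t\to-\infty$. Hence $L=0$, and $T\to I$ as $r\to\infty$.

**Step 2: uniqueness and holomorphy.** Any other solution of (B.1) has the form $Te^{xM_1+tM_2}Le^{-xM_1-tM_2}$ with constant $L$. If it tends to $I$ at both ends of some line, the same argument with exponentials gives $L=I$. In particular, $Y$ does not depend on the choice of $F$.

The constants in (B.3) are locally uniform in $z$. If $z_m\to z$, then a subsequence of $T(\cdot,z_m)$ converges to a solution at $z$ that satisfies (B.3). By uniqueness, $T$ is continuous in $z$.

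On open sets where all the signs of $\operatorname{Re}(m_i-m_j)$ are constant, the Neumann series for (B.2) is holomorphic. The remaining points lie on the zero sets of finitely many nonzero harmonic functions, which locally consist of analytic arcs. By Morera's theorem, $Y$ is holomorphic off $\Pi\cup\{\infty\}$ and the branch points.

**Step 3: an estimate on a line.**

**Lemma.** *Let $M$ have an eigenbasis $f_1,\dots,f_N$, ordered so that the real parts of the eigenvalues $\mu_j$ do not increase. Let $\kappa\ge1$ be bounded and nondecreasing on $[0,\infty)$. Suppose that, for all real $\tau$, the norm of each exterior power of $e^{\tau M}$ is at most $\kappa(|\tau|)$ times its spectral radius. If $T'=[M,T]+RT$ with $R\in L^1(\mathbb R)$, and $T\to I$ as $\tau\to\pm\infty$, then*
$$|T(0)f_k|\le\frac{|f_1\wedge\dots\wedge f_k|\,|f_k\wedge\dots\wedge f_N|}{|f_1\wedge\dots\wedge f_N|}\,e^{C_N\mathcal K},\qquad \mathcal K=\int_{\mathbb R}\kappa(|\tau|)\,|R|\,d\tau.\tag{B.4}$$

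*Proof.* The product $w=Tf_1\wedge\dots\wedge Tf_k$ satisfies
$$w'=(M^{(k)}-\mu_1-\dots-\mu_k)w+R^{(k)}w,$$
where the superscript denotes the induced derivation. The propagator of the constant part fixes $w(-\infty)=f_1\wedge\dots\wedge f_k$, and its norm is at most $\kappa(\tau)$ for $\tau\ge0$. Hence, for $\tau\le0$,
$$|w(\tau)|\le|w(-\infty)|+C_N\int_{-\infty}^\tau\kappa(|\tau'|)\,|R|\,|w|\,d\tau'.$$
Gronwall's inequality gives $|w(0)|\le|w(-\infty)|e^{C_N\mathcal K}$. Integration from $+\infty$ gives the same bound for $Tf_k\wedge\dots\wedge Tf_N$. Liouville's formula gives $|\det T(0)|\ge e^{-N\mathcal K}$.

Finally, apply to $\xi_j=T(0)f_j$ the inequality
$$|\xi_k|\,|\xi_1\wedge\dots\wedge\xi_N|\le|\xi_1\wedge\dots\wedge\xi_k|\,|\xi_k\wedge\dots\wedge\xi_N| ,$$
which is the Hadamard–Fischer inequality for the Gram matrix [20, Section 7.8]. ∎

**Step 4: the singular points.** Near a point of $\Pi\cup\{\infty\}$, apply the lemma on the horizontal line through $X$. The matrix $M=M_1$ is diagonal, so $\kappa=1$ and $\mathcal K\le C$ uniformly in $z$. Thus $Y$ is bounded and the singularity is removable.

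Near a branch point $E$, put $z=E+s^2$. It suffices to estimate $T$ at $X=0$, because (3.1) transports $Y$ to other points by matrices that are holomorphic at $E$.

Take the line $X=\tau e$, where $e=(e_1,e_2)$ is a real unit vector, and put $M=e_1M_1+e_2M_2$ and $h=e_1h_1+e_2h_2$. The eigenvectors of $M$ are $f_\pm=(1,\pm s,0,\dots,0)^T$ and the remaining coordinate vectors. Since
$$e^{\tau h\mathcal N}=\cosh(\tau hs)\,I+s^{-1}\sinh(\tau hs)\,\mathcal N,$$
the lemma applies for $|s|\le1$ with
$$\kappa(\tau)=1+\min\big(|h|\tau,\ |s|^{-1}\big).$$

We have $|f_+\wedge f_-|=2|s|$. If $f_k=f_\pm$, one of the two factors in the numerator of (B.4) contains both $f_+$ and $f_-$, so the quotient is bounded. For the other $k$ it is $O(|s|^{-1})$. It follows that
$$|T(0,z)|\le C|z-E|^{-1/2}e^{C_N\mathcal K}.\tag{B.5}$$
Since $T$ is single-valued and holomorphic for $z\ne E$, the singularity is removable whenever $\mathcal K$ stays bounded as $s\to0$.

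If $E$ is not unstable, choose $e$ with $h(E)=0$. This is the characteristic direction. Then $|h|\le C|s|^2$. Splitting the integral at $\tau=|s|^{-3}$ and using $\nu\ge4/3$, we obtain
$$\mathcal K\le C+C|s|^2\int_0^{|s|^{-3}}\tau^{-1/3}d\tau+\frac C{|s|}\int_{|s|^{-3}}^\infty\tau^{-4/3}d\tau\le C .$$
The singularity is therefore removable.

If $E$ is unstable, take $e=(1,0)$ and use only $|h|\le C$. For $\nu>2$ we again obtain $\mathcal K\le C$. For $\nu=2$ we obtain $\mathcal K\le C\big(1+\log(1/|s|)\big)$, so (B.5) is a power bound and $E$ is at most a pole. ∎

## Appendix C. Proof of Theorem 2

Apply Theorem 1 in the gauge (2.6). Since all traces vanish, $\det Y=1$.

Suppose first that $Y$ does not depend on $z$. Then it commutes with $\sigma_3$, so $Y=\operatorname{diag}(g,g^{-1})$. The first row of the $x$-equation in (3.1) gives
$$g_x=-\tfrac i2\big(|\psi|^2-|\psi_\infty|^2\big)g,\qquad \psi=g^2\psi_\infty .$$
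The first relation and $g\to1$ imply $|g|=1$. The second then gives $|\psi|=|\psi_\infty|$. Hence $g=1$ and $\psi=\psi_\infty$.

Now let $\nu=2$. We use the usual factorization of rational loops [21]. The matrix $Z=\Gamma(\psi)^{-1}Y\,\Gamma(\psi_\infty)$ is rational in $\lambda$ and intertwines the two Lax pairs (2.5). By uniqueness it has the symmetries (3.3). It is therefore unitary for real $\lambda$ and has no poles at $0$ or $\infty$.

Multiply $Z$ by a real polynomial in $z$, with zeros only at unstable roots, so that $Z$ becomes polynomial. Its determinant is independent of $X$.

If $\det Z(\lambda_1)=0$, choose a solution $\phi$ of the initial Lax pair with $Z(\lambda_1)\phi=0$ at one point, and hence at all points. Let $\mathcal D$ be the corresponding matrix (3.2). By (3.3), $Z\mathcal D^{-1}$ is polynomial. It intertwines the transformed Lax pair with that of $\psi$, and its determinant has lower degree.

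After finitely many steps, $\det Z$ is constant. Since $ZZ^\dagger=(\det Z)I$ for real $\lambda$, the polynomial $Z$ is then independent of $\lambda$. It is diagonal by (3.3). It is independent of $X$ because $\mathcal U=\mathcal V=0$ at $\lambda=0$. So it acts as a constant phase rotation, which commutes with (3.2) and preserves $\mathcal M$. ∎

## Appendix D. Proof of Theorems 3 and 4

Throughout, $s(X)=1/\chi(X)$ for large $r$. We extend it to a smooth function with values in a small disc $|s|\le s_0$.

**Theorem 3.** For real $z$, solutions of the Lax equations have constant norm. This is impossible for both the Floquet solution and (4.1) at an unstable point, so $E$ is non-real.

The dressed matrices $\mathcal DU\mathcal D^{-1}+\mathcal D_x\mathcal D^{-1}$ and $\mathcal DV\mathcal D^{-1}+\mathcal D_t\mathcal D^{-1}$ have no poles at $z_1,\bar z_1$ [18]. They thus equal the sums of the principal parts of $\mathcal DU\mathcal D^{-1}$ and $\mathcal DV\mathcal D^{-1}$ on $\Pi\cup\{\infty\}$, including the constant term at infinity. In particular, they are smooth functions of $y$, $z_1$ and the line spanned by $\phi$.

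Let $\mathcal D_s$ be the factor (4.2) with $z_1=E+s^2$ and the line $\ell(y,z_1,s)$. It defines a background with the additional parameter $s$, which satisfies (F) with the following matrices:

- Away from small discs around $E$ and $\bar E$, take $\hat F=\mathcal D_sF$.
- Near $E$, take $\hat F=\mathcal D_sF\big((\mathcal N-sI)^{-1}\oplus I\big)$. The last factor commutes with $M_k$. Its pole at $z_1$ cancels the zero of $\det\mathcal D_s$, because $\mathcal D_sF$ annihilates $(1,s,0,\dots,0)^T$ there. Hence $\hat F$ is holomorphic and invertible.
- Near $\bar E$, take $(\hat F(\bar z)^\dagger)^{-1}$ and exchange its first two columns.

The solution dressed by (4.1) differs from this background, evaluated at $(y_0(X),s(X))$, only by the replacement of $z_1=E+s^2$ with $E$. This proves (2.4) with $\nu=2$.

If $\hat{\mathcal D}$ is the dressing factor of the second solution, then $Y=\hat{\mathcal D}\mathcal D_0^{-1}$ solves (3.1). The two factors have different kernels at $E$, so $Y$ has a pole there. By uniqueness, no $z$-independent solution of (3.1) exists. The solution is therefore a rogue wave. ∎

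**Theorem 4.** We now use $\ell(y,z,s)$ for the line multiplied by $\Gamma^{-1}$. By Appendix A, $\ell(y,E+s^2,s)$ is an eigenline of $W$. Let $\mathcal D_s$ be the matrix (3.2) for this line and the eigenvalue $E+s^2$, and put $\tau_s(W)=\mathcal D_sW\mathcal D_s^{-1}$.

At each of the four zeros of $\det\mathcal D_s$, the kernel of $\mathcal D_s$ is invariant under $W$. Hence $\tau_s(W)$ is polynomial. It has the same symmetries, determinant, leading coefficient and value at $\lambda=0$ as $W$, so it belongs to $\mathcal M$.

Since $z^{1-n}W=\mathcal U+O(1)$ at infinity, the coefficient $B_0$ of $\tau_s(W)$ is given by (3.2). Along a trajectory the eigenline is spanned by a solution of the Lax equations. Therefore $\tau_s$ commutes with the $x$- and $t$-flows.

Put $y(X)=\tau_{s(X)}(y_0(X))$ and lift it to $\mathbb R^n$. Then $\theta=y-x\omega_1-t\omega_2$ satisfies $\nabla\theta=O(|\nabla s|)=O(r^{-2})$.

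Let $\Psi(y,z_1,s)$ be the value of $\hat\psi$ in (3.2) for the eigenvalue $z_1$ and the line $\ell(y,z_1,s)$. This function is smooth, and for large $r$
$$\hat\psi(X)=\Psi(y_0(X),E,s(X)),\qquad B_0(\tau_sy)=\Psi(y,E+s^2,s).$$
Differentiating in $x$ proves (2.9) with $\nu=2$ and $y_\infty(X)=\tau_0(y_0(X))$. As before, the solution of (3.1) is
$$Y^*=\Gamma(\hat\psi)\,\hat{\mathcal D}\,\mathcal D_0^{-1}\,\Gamma(\psi_\infty)^{-1},\tag{D.1}$$
which has a pole at $E$. Thus $\hat\psi\ne\psi_\infty$.

Next we show that $\tau_0$ is an involution of $\mathcal M$, so that every trajectory occurs as $y_\infty$. The range of $\mathcal D_0(\lambda_1)$ is invariant under the nonzero nilpotent matrix $\tau_0(W)(\lambda_1)$, so it is its only eigenline. The product of two successive matrices $\mathcal D_0$ therefore vanishes at $\pm\lambda_1,\pm\bar\lambda_1$. It has degree four in $\lambda$ and equals $|E|^2I$ at $\lambda=0$. Hence it equals $(z-E)(z-\bar E)I$, and $\tau_0^2$ is the identity.

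Finally, $|d_1|=1$ and $|\Delta|\ge|\operatorname{Re}\lambda_1|\,|\phi|^2$, so $2|d_2|\le4|\operatorname{Im}\lambda_1|$. This proves (4.3).

To obtain equality, start at a point of $\mathcal M$ where $|B_0|$ is maximal. Choose $\phi(0)$ with $|\phi_1|=|\phi_2|$ and with the relative phase that aligns the two terms of $\hat\psi$. This vector is not an eigenvector of $W$, since otherwise the transformed matrix would be a point of $\mathcal M$ with a larger $|B_0|$. It therefore generates a second solution. ∎

## Appendix E. Proof of Theorem 5

Part (a) follows from (2.8), because $P_1$ and $P_2$ are real.

**Part (b).** Let $E=\xi+i\eta$ with $\eta>0$. The real roots bound $n-1$ intervals $(\alpha_k,\beta_k)$ on which $P<0$. If $E$ is stable, then some nonzero real combination $S=c_1P_1+c_2P_2$ vanishes at $E$.

The function $u=\operatorname{Im}(c_1p+c_2q)$ vanishes at all roots of $P$, and hence on the part of the real axis where $P>0$. So $S$ has a zero $\zeta_k$ in each interval $(\alpha_k,\beta_k)$. Since $\deg S\le n+1$, we may normalize $S$ so that
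$$\frac S{\sqrt P}=\sqrt{(z-E)(z-\bar E)}\;g(z),\qquad g(z)=\prod_k\frac{z-\zeta_k}{\sqrt{(z-\alpha_k)(z-\beta_k)}} .$$
Here the first square root is positive on $\mathbb R$ and on the segment $[\xi,E)$, and $g(\infty)=1$.

In the upper half-plane, $2\arg g$ is a signed sum of the angles subtended by disjoint real intervals. Hence $\operatorname{Re}g>0$. On the real axis, $\operatorname{Im}g$ is positive on $(\alpha_k,\zeta_k)$ and negative on $(\zeta_k,\beta_k)$, so $u\ge0$ there. Integrating vertically gives
$$u(E)=u(\xi)+\int_0^\eta\sqrt{\eta^2-\sigma^2}\,\operatorname{Re}g(\xi+i\sigma)\,d\sigma>0 .$$
This contradicts $u(E)=0$.

**Part (c).** For $n=2$ we have $\mathcal V=2W+2ib\sigma_3+2c\,\mathcal U$, so $P_2=P'+2cP_1$. A root $E_j=\xi_j+i\eta_j$, where $\eta_j>0$ and $j=1,2$, is therefore stable exactly when the residue $\rho_j=P_1(E_j)/P'(E_j)$ is real.

Suppose that both residues are real. The expansion $P_1/P=z^{-2}+cz^{-3}+\dots$, with $c=\xi_1+\xi_2$, gives
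$$\rho_2=-\rho_1,\qquad 2\rho_1(\xi_1-\xi_2)=1,\qquad 2\rho_1(\xi_1^2-\eta_1^2-\xi_2^2+\eta_2^2)=\xi_1+\xi_2 .$$
Hence $\eta_1=\eta_2$. Put $\zeta=z-c/2$, $\xi=(\xi_1-\xi_2)/2$ and $R^2=\xi^2+\eta_1^2$. Summing the partial fractions gives
$$P=(\zeta^2+R^2)^2-4\xi^2\zeta^2,\qquad P_1=\zeta^2-R^2 .$$
The arc $\zeta=Re^{i\varphi}$ with $R\cos\varphi\ge|\xi|$ joins two conjugate roots. On this arc,
$$\operatorname{Im}dp=\pm\frac{R^2\sin^2\varphi\,d\varphi}{\sqrt{R^2\cos^2\varphi-\xi^2}}$$
has a fixed sign. This is impossible, since $\operatorname{Im}p$ vanishes at both ends. So at least one pair is unstable.

The residues are real-analytic on the connected space of pairs $E_1\ne E_2$ in the upper half-plane. Each such pair is realized by a periodic standing wave. Indeed, let $f(\lambda)$ be the monic polynomial whose zeros are the square roots of $E_1,\bar E_1,E_2,\bar E_2$ in the upper half-plane. Then $f=A(z)+i\lambda B(z)$ with real $A,B$, and $f(\lambda)f(-\lambda)=P(z)$, which is (2.7).

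Take $E_j=i\eta_j$ with $\eta_1>\eta_2$. Then $P_1=z^2+\gamma$, and the condition $\operatorname{Im}\int_{-i\eta_2}^{i\eta_2}dp=0$ gives $0<\gamma<\eta_2^2$. Consequently, the residues
$$\rho_j=\frac{\gamma-\eta_j^2}{2i\eta_j(\eta_{3-j}^2-\eta_j^2)}$$
satisfy $\operatorname{Im}\rho_1<0<\operatorname{Im}\rho_2$. Thus the exceptional set is a proper analytic subset. Moreover, $\operatorname{Im}\rho_1$ changes sign along every path from $(2i,i)$ to $(i,2i)$, so the exceptional set is nonempty.

Finally, let $E$ be a stable non-real root. Since $P_2-2cP_1=P'$ does not vanish at $E$, the function $\chi$ is not constant. Choose a direction in which it varies. Along every line in this direction, $s\to0$ at both ends. So $\hat\psi$ approaches $\psi^*=B_0(\tau_0y_0(X))$ along these lines, and the matrix (D.1), formed with $\psi^*$, tends to $I$.

Suppose that $\hat\psi$ satisfied (2.9) with $\nu\ge4/3$. Then the quasi-periodic function $\psi_\infty-\psi^*$ would tend to zero along each of these lines, and so would vanish. Step 2 of Appendix B would give $Y=Y^*$. But $Y^*$ has a pole at the stable root $E$, contrary to Theorem 1. ∎

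## References

1. F. Baronio, M. Conforti, A. Degasperis, S. Lombardo, M. Onorato, S. Wabnitz, Phys. Rev. Lett. 113 (2014), 034101.
2. F. Baronio, S. Chen, P. Grelu, S. Wabnitz, M. Conforti, Phys. Rev. A 91 (2015), 033804.
3. J. Chen, D. E. Pelinovsky, R. E. White, Physica D 405 (2020), 132378.
4. D. E. Pelinovsky, R. E. White, Proc. R. Soc. A 476 (2020), 20200490.
5. J. Chen, D. E. Pelinovsky, Phys. Rev. E 103 (2021), 062206; arXiv:2103.09028.
6. J. Chen, D. E. Pelinovsky, J. Upsal, J. Nonlinear Sci. 31 (2021), 58.
7. L. Ling, X. Sun, *Elliptic-rogue waves and modulational instability in nonlinear soliton equations*, arXiv:2307.06696.
8. L. Ling, W. Tang, *On the N-elliptic localized solutions to the derivative nonlinear Schrödinger equation and their asymptotic analysis*, arXiv:2508.12882.
9. C. Shi, B.-F. Feng, *Soliton solutions on elliptic backgrounds via reductions of the KP-Toda hierarchy*, arXiv:2612.02722.
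10. L. Ling, W. Tang, G.-F. Yu, *Floquet spectra and subharmonic stability of elliptic function solutions for the derivative nonlinear Schrödinger equation*, arXiv:2612.21559.
11. R. Beals, R. R. Coifman, Comm. Pure Appl. Math. 37 (1984), 39–90.
12. P. Deift, C. Tomei, E. Trubowitz, Comm. Pure Appl. Math. 35 (1982), 567–628.
13. D. Bilman, P. D. Miller, Comm. Pure Appl. Math. 72 (2019), 1722–1805.
14. H. Flaschka, M. G. Forest, D. W. McLaughlin, Comm. Pure Appl. Math. 33 (1980), 739–784.
15. J. Adriazola, G. Biondini, *On the dispersionless limit of the Manakov system, its Riemann invariants, and the modulational stability of its counterpropagating plane waves*, arXiv:2609.26669.
16. D. J. Kaup, A. C. Newell, J. Math. Phys. 19 (1978), 798–801.
17. D. E. Pelinovsky, Y. Shimabukuro, Int. Math. Res. Not. 2018, 5663–5728.
18. V. E. Zakharov, A. B. Shabat, Funct. Anal. Appl. 13 (1979), 166–174.
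19. A. G. Reyman, M. A. Semenov-Tian-Shansky, Invent. Math. 54 (1979), 81–100.
20. R. A. Horn, C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.
21. K. Uhlenbeck, J. Differential Geom. 30 (1989), 1–50.
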